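\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{On the product and the convolution of monotone valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cone of smooth monotone translation-invariant valuations on convex bodies is closed under neither the Alesker product nor the Bernig--Fu convolution. In every sufficiently large dimension $n$, there are monotone valuations of degrees $3$ and $n-3$ whose product is the negative of the volume, and this cannot happen if one of the degrees is smaller than $3$. Consequently, no multiplicatively closed cone of nonnegative valuations contains the monotone cone. We also show that the monotone cone of $\R^n$ is closed under convolution exactly when $n\le 4$, and that it is not closed under the product for any $n\ge 10$.
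\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $V=\R^n$ with $n\ge2$. A \emph{valuation} is a real function $\varphi$ on the nonempty compact convex subsets of $V$ such that
\[
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\]
whenever $K\cup L$ is convex. All valuations in this paper are continuous and translation-invariant. The smooth ones carry two algebra structures: the product of Alesker \cite{Ale04}, whose unit is the Euler characteristic $\chi$, and the convolution of Bernig and Fu \cite{BF06}, whose unit is the volume. On the valuations $\mu_A(K)=\vol(K+A)$ they are given by
\begin{equation}\label{eq:products}
(\mu_A\cdot\mu_B)(K)=\vol_{2n}(\Delta K+A\times B),\qquad \mu_A*\mu_B=\mu_{A+B},
\end{equation}
where $\Delta\colon V\to V\oplus V$ is the diagonal.

A valuation is \emph{increasing} if $\varphi(K)\le\varphi(L)$ for $K\subseteq L$, and \emph{monotone} if it is increasing and nonnegative. Bernig and Fu \cite{BF11} studied three cones of smooth valuations,
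\[
\mathsf{CP}\subseteq\mathsf M\subseteq\mathsf P,
\]
consisting of the valuations with a nonnegative Crofton measure, the monotone valuations, and the nonnegative valuations. They determined the unitarily invariant elements of each cone, and proved that the homogeneous components of a monotone valuation are monotone. The problem of finding the subcones of $\mathsf P$ that are closed under multiplication goes back to their work.

The monotone cone is the most natural candidate. Multiplication by an element of $\mathsf{CP}$ averages a valuation over plane sections, so it preserves all three cones. Products and convolutions of mixed volumes are monotone by \eqref{eq:products}. Moreover, convolution is the convex-geometric counterpart of the intersection product on toric varieties, where a product of nonnegative Minkowski weights is nonnegative \cite{FS}. To our knowledge, it has remained open whether $\mathsf M$ is closed under either operation. We show that it is not, and that a product of monotone valuations need not even be nonnegative.

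\begin{theorem}[Products in complementary degrees]\label{thm:negative}
\noindent
\begin{enumerate}
\item \emph{Negative products.} For all sufficiently large $n$, there are even smooth monotone valuations $\varphi,\psi$ on $\R^n$, homogeneous of degrees $n-3$ and $3$, such that
\[
\varphi\cdot\psi=-\vol\qquad\text{and}\qquad\varphi*\psi=-\chi .
\]
In particular, no cone between $\mathsf M$ and $\mathsf P$ is closed under either operation.
\item \emph{Sharpness of the degree.} If $\varphi,\psi\in\mathsf M$ are homogeneous of degrees $n-k$ and $k$ with $k\le2$, then $\varphi\cdot\psi$ and $\varphi*\psi$ are nonnegative.
\end{enumerate}
\end{theorem}

The valuations in Theorem~\ref{thm:negative}(1) are chosen at random. A second construction, based on two explicit tensors, shows that monotonicity is already lost in small dimensions.

\begin{theorem}[Closure of the monotone cone]\label{thm:closure}
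\noindent
\begin{enumerate}
\item \emph{Convolution.} The cone $\mathsf M$ is closed under convolution if and only if $n\le4$. For $n\ge5$, there are two elements of $\mathsf M$ of degree $n-2$ whose convolution is not increasing.
\item \emph{Product.} For every $n\ge10$, there are two elements of $\mathsf M$ of degree $3$ whose Alesker product is not increasing.
\end{enumerate}
\end{theorem}

We do not determine the least dimension in Theorem~\ref{thm:negative}(1) or Theorem~\ref{thm:closure}(2), and we do not classify all multiplicatively closed subcones of $\mathsf P$.

\medskip

The proofs attach to a valuation a field of double forms, its \emph{symbol}. It is defined for mixed volumes and extended by linearity. Convolution multiplies symbols, and a valuation is increasing exactly when its symbol is nonnegative on decomposable multivectors. This is a form of the first variation criterion of \cite{BF11}. The failure of such ``weak positivity'' to survive products is known in other settings. It was found by Harvey and Knapp \cite{HK} for complex forms and by Geroch \cite{Ger} for curvature tensors, and it underlies the nef classes with negative intersection number on abelian varieties constructed by Debarre, Ein, Lazarsfeld, and Voisin \cite{DELV}. Theorem~\ref{thm:closure} follows by realizing a pointwise example of this kind by monotone valuations. Theorem~\ref{thm:negative}(1) concerns the sign of an integral, so it requires a global construction.

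\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the facts we need about valuations and double forms. Section~\ref{sec:symbol} introduces the symbol and proves Theorem~\ref{thm:negative}(2). Section~\ref{sec:small} proves Theorem~\ref{thm:closure}. Section~\ref{sec:negative}, which does not depend on Section~\ref{sec:small}, proves Theorem~\ref{thm:negative}(1).

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Sch} for support functions, mixed volumes, surface area measures, and zonoids. We identify $V$ with its dual by the Euclidean inner product $g$, and write $e_1,\dots,e_n$ for the standard basis.

\subsection{Smooth valuations}
Let $\Val$ be the Banach space of valuations on $V$, graded by the degree of homogeneity. Let $\Val^\infty$ be the Fr\'echet space of smooth vectors for the action of $GL(V)$. Let $\mathcal H$ be the space of smooth, positively $1$-homogeneous functions on $V\setminus\{0\}$. For $f\in\mathcal H$, the Hessian $D^2f(u)$ has $u$ in its kernel. We write $\mathcal K_+$ for the set of convex bodies $A$ whose support function $h_A$ lies in $\mathcal H$ and has positive definite Hessian on $u^\perp$ for all $u\neq0$.

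\begin{proposition}[{\cite{Ale04,BF06}}]\label{prop:products}
For $A\in\mathcal K_+$, the valuation $\mu_A$ is smooth. There are continuous, bilinear, commutative, associative operations $\cdot$ and $*$ on $\Val^\infty$ satisfying \eqref{eq:products} for $A,B\in\mathcal K_+$. If the factors have degrees $k$ and $l$, then the product has degree $k+l$ and the convolution has degree $k+l-n$.
\end{proposition}

For $A\in\mathcal K_+$, let $[h_A]$ be the coefficient of $t$ in the polynomial $\mu_{tA}$. Every $f\in\mathcal H$ is a difference of two such support functions, so linearity defines a valuation $[f]$ of degree $n-1$. \emph{We write the convolution of these valuations as juxtaposition.} By \eqref{eq:products},
\begin{equation}\label{eq:bracket}
\bigl([h_{A_1}]\cdots[h_{A_p}]\bigr)(K)=\frac{\partial^p}{\partial t_1\cdots\partial t_p}\Big|_{t=0}\vol\Bigl(K+\sum_i t_iA_i\Bigr).
\end{equation}
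Let $\mathcal A^p$ be the span of all $[f_1]\cdots[f_p]$. Its elements have degree $n-p$. By polynomial interpolation, $\bigoplus_p\mathcal A^p$ is the span of the $\mu_A$ with $A\in\mathcal K_+$. We identify $\mathcal A^n=\R\chi$ with $\R$, and we put $\beta=[\,|u|\,]$. Note that $\beta^n>0$.

The next result is used only for the positive assertions in Theorem~\ref{thm:negative}(2) and Theorem~\ref{thm:closure}(1).

\begin{proposition}\label{prop:cited}
\noindent
\begin{enumerate}
\item \textup{(Knoerr \cite{Kno})} Every smooth valuation is a finite linear combination of mixed volumes with bodies in $\mathcal K_+$. That is, $\Val^\infty=\bigoplus_p\mathcal A^p$.
\item \textup{(Bernig--Fu \cite{BF11})} The homogeneous components of a monotone valuation are monotone.
\end{enumerate}
\end{proposition}

A homogeneous valuation of positive degree vanishes on points, so it is monotone as soon as it is increasing.

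\subsection{Double forms}
For a real vector space $W$, put $\mathcal D^p(W)=\bigwedge^pW^*\otimes\bigwedge^pW^*$. The rule
\[
(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')
\]
makes $\bigoplus_p\mathcal D^p(W)$ a commutative algebra. We regard $R\in\mathcal D^p(W)$ as a bilinear form on $\bigwedge^pW$ and write
\[
R\langle v_1,\dots,v_p\rangle=R(v_1\wedge\dots\wedge v_p,\ v_1\wedge\dots\wedge v_p).
\]
For $q\in\mathcal D^1(W)$ we have $q^p\langle v_1,\dots,v_p\rangle=p!\det\bigl(q(v_a,v_b)\bigr)$.

\begin{definition}
A symmetric element $R\in\mathcal D^p(W)$ is \emph{weakly positive} if $R\langle v_1,\dots,v_p\rangle\ge0$ for all $v_1,\dots,v_p$. It is \emph{strongly positive} if it is a sum of elements $a\otimes a$ with $a\in\bigwedge^pW^*$ decomposable.
\end{definition}

Both properties are preserved by pullback along linear maps.

\begin{lemma}\label{lem:strong}
Let $m=\dim W$.
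\begin{enumerate}
\item The product of a strongly positive form and a weakly positive form is weakly positive.
\item A weakly positive form of degree $p\in\{0,1,m-1,m\}$ is strongly positive.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in W^*$ we have $((a\otimes a)R)(\xi,\xi)=R(\iota_a\xi,\iota_a\xi)$, and a contraction of a decomposable multivector is decomposable. Iterating gives (1). In the degrees listed in (2), all elements of $\bigwedge^pW$ and $\bigwedge^pW^*$ are decomposable. A weakly positive form is then positive semidefinite, hence a sum of squares.
\end{proof}

For a symmetric bilinear form $q$ on $V$, put $f_q(u)=q(u,u)/(2|u|)$. This is an even element of $\mathcal H$. At a unit vector $u$, differentiation gives the following identities on $u^\perp$:
\begin{equation}\label{eq:hessian}
D^2|u|=g,\qquad D^2f_q(u)=q-\tfrac12q(u,u)\,g .
\end{equation}
We will use the forms $s_i=e_i\otimes e_i$ and $s_{ij}=e_i\otimes e_j+e_j\otimes e_i$ for $i\ne j$.

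\section{The symbol of a valuation}\label{sec:symbol}

In this section, we express monotonicity and the products in complementary degrees in terms of double forms.

\subsection{A criterion for monotonicity}
It will be useful to allow bodies that are not smooth everywhere. Let $A_1,\dots,A_r$ be convex bodies whose support functions are smooth on an open cone $\Omega\subseteq V\setminus\{0\}$. Let $F$ be a homogeneous polynomial of degree $p\le n-1$ in $r$ variables, and consider the valuation
\begin{equation}\label{eq:presentation}
\varphi(K)=F(\partial_t)\big|_{t=0}\vol\Bigl(K+\sum_it_iA_i\Bigr).
\end{equation}

\begin{definition}
The \emph{symbol} of \eqref{eq:presentation} at $u\in\Omega$ is
\[
\sigma_\varphi(u)=F\bigl(D^2h_{A_1}(u),\dots,D^2h_{A_r}(u)\bigr)\in\mathcal D^p(V/\R u)\subseteq\mathcal D^p(V).
\]
\end{definition}

We always work with a fixed presentation of $\varphi$. By \eqref{eq:bracket}, an element $\sum c\,[f_1]\cdots[f_p]$ of $\mathcal A^p$ has a presentation with $\Omega=V\setminus\{0\}$ and with symbol $\sum c\,D^2f_1\cdots D^2f_p$. Multiplying presentations gives $\sigma_{\varphi*\psi}=\sigma_\varphi\sigma_\psi$.

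\begin{proposition}\label{prop:criterion}
If $\varphi$ is increasing, then $\sigma_\varphi(u)$ is weakly positive for all $u\in\Omega$. If $\Omega=V\setminus\{0\}$, the converse holds.
\end{proposition}
\begin{proof}
Let $K\in\mathcal K_+$, and let $f\in\mathcal H$ be supported in $\Omega$. For small $|s|$, the function $h_K+sf$ is the support function of a body $K_s$. The first variation of the volume is integration against the surface area measure. Where the support function is smooth, the density of this measure is the determinant of the Hessian. Hence, for $t_i\ge0$,
\[
\frac{d}{ds}\Big|_{s=0}\vol\Bigl(K_s+\sum_it_iA_i\Bigr)=\int_{S^{n-1}}f(u)\,\det\nolimits_{u^\perp}\Bigl(D^2h_K(u)+\sum_it_iD^2h_{A_i}(u)\Bigr)du .
\]
Let $w_1,\dots,w_{n-1}$ be an orthonormal eigenbasis of $D^2h_K(u)$ on $u^\perp$, with eigenvalues $\lambda_a>0$. Put $X=\sum t_iD^2h_{A_i}(u)$. The part of the determinant of degree $p$ in $t$ is $\sum_{|I|=p}(\prod_{a\notin I}\lambda_a)X^p\langle w_I\rangle/p!$, where $w_I=(w_a)_{a\in I}$. Applying $F(\partial_t)$ gives
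\begin{equation}\label{eq:variation}
\frac{d}{ds}\Big|_{s=0}\varphi(K_s)=\int_{S^{n-1}}f(u)\sum_{|I|=p}\Bigl(\prod_{a\notin I}\lambda_a\Bigr)\sigma_\varphi(u)\langle w_I\rangle\,du .
\end{equation}

Suppose that $\Omega=V\setminus\{0\}$ and that the symbol is weakly positive. For $K\subseteq L$ in $\mathcal K_+$, apply \eqref{eq:variation} at each point of the path $(1-s)K+sL$, with $f=h_L-h_K\ge0$. We get $\varphi(K)\le\varphi(L)$. Every nested pair of convex bodies is a limit of nested pairs in $\mathcal K_+$, so $\varphi$ is increasing.

Suppose now that $\sigma_\varphi(u)$ is not weakly positive at a unit vector $u\in\Omega$. Choose an orthonormal basis $w_1,\dots,w_{n-1}$ of $u^\perp$ with $\sigma_\varphi(u)\langle w_1,\dots,w_p\rangle<0$. Let $K$ be the ellipsoid with
\[
h_K(x)^2=g(x,u)^2+\varepsilon\sum_{a\le p}g(x,w_a)^2+\sum_{a>p}g(x,w_a)^2 .
\]
At $u$ we have $\lambda_a=\varepsilon$ for $a\le p$ and $\lambda_a=1$ otherwise. For small $\varepsilon>0$, the sum in \eqref{eq:variation} is negative at $u$, and therefore near $u$. Take a nonzero $f\ge0$ supported in this neighborhood. For small $s>0$, we have $K\subseteq K_s$ and $\varphi(K_s)<\varphi(K)$.
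\end{proof}

\subsection{Complementary degrees}
We first recall how the two operations are related. Write $\check\psi(K)=\psi(-K)$.

\begin{lemma}\label{lem:top}
If $\varphi\in\mathcal A^p$ and $\psi\in\mathcal A^{n-p}$, then $\varphi\cdot\psi=(\varphi*\check\psi)\vol$.
\end{lemma}
\begin{proof}
The volume-preserving map $(x,y)\mapsto(x,x-y)$ sends $\Delta K$ to $K\times\{0\}$. Thus the coefficient of $r^n$ in $\vol_{2n}(r\Delta K+A\times B)$ is $\vol(K)\vol(A+(-B))$. The second factor is the degree $0$ component of $\mu_A*\check\mu_B$. The lemma follows by bilinearity and the grading.
\end{proof}

The next formula is a smooth analogue of the fan displacement rule of Fulton and Sturmfels \cite{FS}. See Lagerberg \cite{Lag} for the general formalism of such integrals.

\begin{lemma}\label{lem:displacement}
Let $1\le p\le n-1$ and $w\in V\setminus\{0\}$. For $\varphi\in\mathcal A^p$ and $\psi\in\mathcal A^{n-p}$,
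\[
\varphi*\psi=\int_V\bigl(\sigma_\varphi(u)\,\sigma_\psi(u-w)\bigr)\langle e_1,\dots,e_n\rangle\,du .
\]
\end{lemma}
\begin{proof}
Let $A,B\in\mathcal K_+$. The convex function $h_A(u)+h_B(u-w)$ differs from $h_{A+B}$ by a bounded function. The set of its subgradients therefore lies between $A+B$ and the interior of $A+B$, and its Monge--Amp\`ere measure has total mass $\vol(A+B)$. The function is smooth away from $0$ and $w$. Its subdifferentials at these two points are translates of $A$ and $B$. Hence
\[
\vol(A+B)=\vol(A)+\vol(B)+\int_V\det\bigl(D^2h_A(u)+D^2h_B(u-w)\bigr)du .
\]
Substitute $A=\sum_{i\le p}t_iA_i$ and $B=\sum_{i>p}t_iA_i$, with $A_i\in\mathcal K_+$ and $t_i>0$. The integrand is a polynomial in $t$ with nonnegative coefficients, so each coefficient is integrable. Comparing coefficients of $t_1\cdots t_n$ proves the formula for $\varphi=[h_{A_1}]\cdots[h_{A_p}]$ and $\psi=[h_{A_{p+1}}]\cdots[h_{A_n}]$. The general case follows by linearity.
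\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(2)]
If $k=0$ or $k=n$, the two valuations are nonnegative multiples of $\chi$ and $\vol$, and there is nothing to prove. Otherwise, $\varphi\in\mathcal A^k$ and $\psi\in\mathcal A^{n-k}$ by Proposition~\ref{prop:cited}, and their symbols are weakly positive by Proposition~\ref{prop:criterion}. The form $\sigma_\psi(u)$ has degree $n-1$ or $n-2$ on the $(n-1)$-dimensional space $V/\R u$, so it is strongly positive. By Lemmas~\ref{lem:strong} and~\ref{lem:displacement}, $\varphi*\psi\ge0$. The same argument applies to $\check\psi$, and Lemma~\ref{lem:top} gives $\varphi\cdot\psi\ge0$.
\end{proof}

\section{Failure of monotonicity in small dimensions}\label{sec:small}

We prove Theorem~\ref{thm:closure} in three steps. We exhibit two weakly positive forms with negative product, realize small perturbations of them as values of symbols, and then pass from the convolution to the Alesker product.

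\subsection{Two forms in four variables}
In $\mathcal D^2(\R^4)$, define
\[
R_1=s_1s_2+s_3s_4+\tfrac13(s_{13}s_{24}-s_{14}s_{23}),\qquad
R_2=s_1s_3+s_2s_4+\tfrac13(s_{14}s_{23}-s_{12}s_{34}).
\]

\begin{lemma}\label{lem:forms}
The forms $R_1$ and $R_2$ are weakly positive, and $(R_1R_2)\langle e_1,e_2,e_3,e_4\rangle=-\tfrac23$.
\end{lemma}
\begin{proof}
Write $e_{ij}=e_i\wedge e_j$, and put
\[
x=e_{12}\otimes e_{34}+e_{34}\otimes e_{12},\quad y=e_{13}\otimes e_{24}+e_{24}\otimes e_{13},\quad z=e_{14}\otimes e_{23}+e_{23}\otimes e_{14}.
\]
Expanding gives $s_{13}s_{24}=x-z$, $s_{14}s_{23}=-x-y$, and $s_{12}s_{34}=y+z$. Therefore
\begin{align*}
R_1&=e_{12}\otimes e_{12}+e_{34}\otimes e_{34}+\tfrac13(2x+y-z),\\
R_2&=e_{13}\otimes e_{13}+e_{24}\otimes e_{24}-\tfrac13(x+2y+z).
\end{align*}
The coordinates $p_{ij}$ of $v\wedge w$ satisfy $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. It follows that
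\[
R_1\langle v,w\rangle=(p_{12}+p_{34})^2,\qquad R_2\langle v,w\rangle=(p_{13}-p_{24})^2 .
\]
In the expansion of $R_1R_2$, only the terms $x^2,y^2,z^2$ are nonzero. Each has value $2$ on $\langle e_1,e_2,e_3,e_4\rangle$, so the value of $R_1R_2$ is $-\frac19(4+4-2)=-\frac23$.
\end{proof}

\subsection{The convolution}

\begin{lemma}\label{lem:realize}
Let $n\ge3$ and $\varepsilon>0$. Let $R=\sum_jq_jq_j'$ be a weakly positive form on $e_n^\perp$, where the $q_j,q_j'$ are symmetric bilinear forms. There is a monotone $\varphi\in\mathcal A^2$ with $\sigma_\varphi(e_n)=R+\varepsilon g^2$ on $e_n^\perp$.
\end{lemma}
\begin{proof}
Extend $q_j$ and $q_j'$ to $V$ with $e_n$ in their kernels. Put $b(u)=|u|+u_n^2/|u|$ and
\[
\varphi_0=\sum_j[f_{q_j}][f_{q_j'}]+\varepsilon\beta^2,\qquad\varphi=\varphi_0+C[b]^2 .
\]
Consider the continuous function $\sigma_{\varphi_0}(u)\langle v,w\rangle$ on the compact space of orthonormal triples $(u,v,w)$. By \eqref{eq:hessian}, $\sigma_{\varphi_0}(\pm e_n)=R+\varepsilon g^2$ on $e_n^\perp$. So the function is at least $2\varepsilon$ when $u=\pm e_n$, and it is positive whenever $u$ is close enough to $\pm e_n$. Again by \eqref{eq:hessian},
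\[
D^2b(u)=(1-u_n^2)g+2s_n\quad\text{on }u^\perp .
\]
This vanishes at $u=\pm e_n$, and $(D^2b(u))^2\langle v,w\rangle\ge2(1-u_n^2)^2$ everywhere. For large $C$, the symbol of $\varphi$ is thus weakly positive and has the required value at $e_n$. We conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(1)]
Let $n\ge5$, and pull $R_1,R_2$ back to $e_n^\perp$ along the projection to $\R^4$. For small $\varepsilon$, Lemmas~\ref{lem:forms} and~\ref{lem:realize} give monotone valuations $\varphi_1,\varphi_2\in\mathcal A^2$ with
\begin{equation}\label{eq:bad}
\bigl(\sigma_{\varphi_1}(e_n)\,\sigma_{\varphi_2}(e_n)\bigr)\langle e_1,e_2,e_3,e_4\rangle<0 .
\end{equation}
Since $4\le n-1$, Proposition~\ref{prop:criterion} shows that $\varphi_1*\varphi_2$ is not increasing.

Now let $n\le4$. By Proposition~\ref{prop:cited}, it suffices to treat monotone valuations $\varphi\in\mathcal A^p$ and $\psi\in\mathcal A^q$. If $p+q>n$, their convolution is zero. If $p+q=n$, one of them has degree at most $2$, and Theorem~\ref{thm:negative}(2) applies. If $p+q\le n-1$, then $\min(p,q)\le1$. In this case $\sigma_\varphi\sigma_\psi$ is weakly positive by Lemma~\ref{lem:strong}, so $\varphi*\psi$ is monotone.
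\end{proof}

\subsection{The Alesker product}
Let $\rho$ be a smooth, compactly supported probability measure on $GL(V)$, and put
\[
(\Av\varphi)(K)=\int\varphi(SK)\,d\rho(S).
\]
As for any continuous Banach representation, $\Av$ maps $\Val$ continuously into $\Val^\infty$. It preserves the degree and monotonicity.

\begin{lemma}\label{lem:average}
For arbitrary convex bodies $A,B\subseteq V$,
\[
(\Av\mu_A\cdot\Av\mu_B)(K)=\iint\vol_{2n}\bigl((S,T)K+A\times B\bigr)\,d\rho(S)\,d\rho(T),
\]
where $(S,T)K=\{(Sx,Tx):x\in K\}$.
\end{lemma}
\begin{proof}
Suppose first that $A,B\in\mathcal K_+$. Since $\mu_A\circ S=|\det S|\,\mu_{S^{-1}A}$, formula \eqref{eq:products} identifies the integrand with $((\mu_A\circ S)\cdot(\mu_B\circ T))(K)$. The integrals defining $\Av\mu_A$ and $\Av\mu_B$ converge in $\Val^\infty$, so the continuity of the product proves this case. Both sides are continuous in $A$ and $B$ for the Hausdorff metric, and $\mathcal K_+$ is dense.
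\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}(2)]
Let $W=\R^5$, and take monotone valuations $\varphi_1,\varphi_2$ of degree $3$ on $W$ satisfying \eqref{eq:bad}. Present them as in \eqref{eq:presentation}, with quadratic polynomials $F_1,F_2$ and a common list of bodies $A_i\in\mathcal K_+$. Put $A(t)=\sum t_iA_i$, and define a valuation on $W\oplus W$ by
\[
\Phi(L)=F_1(\partial_s)F_2(\partial_t)\big|_{s=t=0}\vol_{10}\bigl(L+A(s)\times A(t)\bigr).
\]
The support functions of $A_i\times\{0\}$ and $\{0\}\times A_i$ are smooth where both components of the argument are nonzero. The symbol of $\Phi$ at $(e_5,e_5)$ is the product of the pullbacks of $\sigma_{\varphi_1}(e_5)$ and $\sigma_{\varphi_2}(e_5)$ from the two summands. Its value on the four vectors $(e_a,e_a)$, $1\le a\le4$, is the negative number \eqref{eq:bad}. By Proposition~\ref{prop:criterion}, there are convex bodies $K\subseteq L$ in $W\oplus W$ with $\Phi(L)<\Phi(K)$.

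Write $V=W\oplus W\oplus\R^{n-10}$. Let $\pi_1,\pi_2\colon V\to W$ be the first two projections, and let $C_i$ be a unit cube in $\ker\pi_i$. The valuations $\theta_i=\Av(\varphi_i\circ\pi_i)$ are smooth, monotone, and of degree $3$. Apply Lemma~\ref{lem:average} to the bodies $A(s)+r_1C_1$ and $A(t)+r_2C_2$, where $A(s)$ and $A(t)$ are placed in the first and second summands. Both sides are polynomials in the nonnegative parameters $s,t,r_1,r_2$. Taking the coefficient of $(r_1r_2)^{n-5}$ replaces each volume by the volume of the projection along the cubes. Applying $F_1(\partial_s)F_2(\partial_t)$ then gives, for every convex body $N\subseteq V$,
\[
(\theta_1\cdot\theta_2)(N)=\iint\Phi\bigl((\pi_1S,\pi_2T)N\bigr)\,d\rho(S)\,d\rho(T).
\]
If $\rho$ is supported close enough to the identity, the values at $K$ and $L$ are close to $\Phi(K)$ and $\Phi(L)$. Hence $\theta_1\cdot\theta_2$ is not increasing.
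\end{proof}

\section{Monotone valuations with negative product}\label{sec:negative}

In this section, we prove Theorem~\ref{thm:negative}(1). We perturb $\beta^3$ and $\beta^{n-3}$, which are multiples of intrinsic volumes, by sums of many terms with random signs. Cancellation keeps the symbols of the perturbations small, whereas all terms contribute to their convolution with the same sign.

Assume $n\ge12$. Throughout, $I$ ranges over the $3$-subsets of $\{1,\dots,\lfloor n/2\rfloor\}$ and $J$ over the $3$-subsets of $\{\lfloor n/2\rfloor+1,\dots,n\}$. We write $\xi_I$ for the coordinates of $\xi\in\bigwedge^3V$. For $i\neq j$, put $f_{ij}(u)=f_{s_{ij}}(u)=u_iu_j/|u|$. Taking a determinant in the convolution algebra, we define even valuations
\[
\eta_{IJ}=\det\bigl([f_{ij}]\bigr)_{i\in I,\,j\in J}\in\mathcal A^3 .
\]

\subsection{Random signs and the size of the symbol}
The following estimate is of Kahane--Salem--Zygmund type (see \cite{Kah}).

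\begin{lemma}\label{lem:signs}
There are signs $\epsilon_{IJ}\in\{\pm1\}$ such that $\bigl|\sum_{I,J}\epsilon_{IJ}\xi_I\xi_J\bigr|\le14\sqrt n$ whenever $\xi$ is the exterior product of three unit vectors.
\end{lemma}
\begin{proof}
Choose independent uniform signs and consider the multilinear form
\[
T(v_1,\dots,v_6)=\sum_{I,J}\epsilon_{IJ}(v_1\wedge v_2\wedge v_3)_I(v_4\wedge v_5\wedge v_6)_J .
\]
For fixed unit vectors, the squares of the coefficients of the signs sum to at most $1$. By Hoeffding's inequality, $|T|>7\sqrt n$ has probability at most $2e^{-49n/2}$. The unit sphere has a $\frac1{12}$-net with at most $25^n$ points, and $2\cdot25^{6n}e^{-49n/2}<1$. So for some choice of signs, $|T|\le7\sqrt n$ on all $6$-tuples from the net. Replacing the arguments by points of the net one at a time gives $\|T\|\le7\sqrt n+\frac6{12}\|T\|$, where $\|T\|$ is the supremum over unit vectors.
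\end{proof}

Fix such signs, and put $\eta=\sum_{I,J}\epsilon_{IJ}\eta_{IJ}$. For a $p$-dimensional subspace $P\subseteq V$, we write $R\langle P\rangle$ for the value of $R\in\mathcal D^p(V)$ on an orthonormal basis of $P$.

\begin{lemma}\label{lem:size}
There is an absolute constant $C_0>0$ with the following property. If $p\in\{3,n-3\}$, $u$ is a unit vector, and $P\subseteq u^\perp$ has dimension $p$, then
\[
\bigl|\sigma_{\eta\beta^{p-3}}(u)\langle P\rangle\bigr|\le C_0\sqrt n\,(p-2)! .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the matrix of the orthogonal projection onto $P$. Let $I'\subseteq I$ and $J'\subseteq J$ have the same size $k\in\{2,3\}$, and put $d_{I'J'}=\det(s_{ij})_{i\in I',j\in J'}\in\mathcal D^k(V)$. We claim that
\begin{equation}\label{eq:trace}
(d_{I'J'}\,g^{p-k})\langle P\rangle=c_k\,(p-k)!\,\det\Pi_{I'J'},
\end{equation}
where $c_k$ depends only on $k$. Indeed, expanding $g$ in an orthonormal basis of $P$ gives
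\[
\bigl((a_1\otimes b_1)\cdots(a_k\otimes b_k)\,g^{p-k}\bigr)\langle P\rangle=(p-k)!\det\bigl(g(a_r,\Pi b_s)\bigr)_{r,s}
\]
for arbitrary vectors $a_r,b_r$. Hence the expression
\[
\frac1{(p-k)!}\Bigl(\det(a_r\otimes b_s+b_s\otimes a_r)_{r,s}\;g^{p-k}\Bigr)\langle P\rangle
\]
is a linear combination of products of the pairings $g(\,\cdot\,,\Pi\,\cdot\,)$, indexed by the perfect matchings of the $2k$ vectors, with coefficients depending only on $k$. It is alternating in the $a_r$, so it equals its antisymmetrization in them. Antisymmetrization kills every matching that pairs two of the $a_r$, and turns every other matching into $\pm\frac1{k!}\det(g(a_r,\Pi b_s))$. This proves \eqref{eq:trace}.

By \eqref{eq:hessian}, $D^2f_{ij}(u)=s_{ij}-u_iu_jg$ on $u^\perp$. The matrix $(u_iu_j)$ has rank at most one, so on $u^\perp$ we have
\begin{equation}\label{eq:rankone}
\sigma_{\eta_{IJ}}(u)=d_{IJ}-g\sum_{r,s=1}^3(-1)^{r+s}u_{i_r}u_{j_s}\,d_{I\setminus i_r,\,J\setminus j_s},
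\end{equation}
where $I=\{i_1<i_2<i_3\}$ and $J=\{j_1<j_2<j_3\}$.

Let $v_1,v_2,v_3$ be an orthonormal basis of $P$ if $p=3$, and of $P^\perp$ if $p=n-3$. Let $\Theta$ be the projection onto their span. Since $I$ and $J$ are disjoint, $\Pi_{IJ}=\Theta_{IJ}$ in the first case and $\Pi_{IJ}=-\Theta_{IJ}$ in the second. Put $\xi=v_1\wedge v_2\wedge v_3$ and $\xi^{ab}=u\wedge v_a\wedge v_b$. Combining \eqref{eq:trace} and \eqref{eq:rankone} with the Cauchy--Binet and Laplace expansions, we obtain
\[
\sigma_{\eta_{IJ}\beta^{p-3}}(u)\langle P\rangle=\pm c_3(p-3)!\,\xi_I\xi_J-c_2(p-2)!\sum_{a<b}\xi^{ab}_I\xi^{ab}_J ,
\]
where the sign depends only on $p$. Multiply by $\epsilon_{IJ}$, sum over $I$ and $J$, and apply Lemma~\ref{lem:signs} to each of the four multivectors.
\end{proof}

\subsection{The convolution of the perturbations}
We compute the relevant mixed volumes through the classical expression for mixed volumes of zonoids as expected determinants (see \cite{Vit} and \cite[Section 5.3]{Sch}).

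\begin{lemma}\label{lem:numbers}
We have $\eta_{IJ}\beta^{n-3}=0$, and $\eta_{IJ}\eta_{I'J'}\beta^{n-6}=0$ for $(I,J)\neq(I',J')$. Moreover,
\[
\frac{\eta_{IJ}^2\beta^{n-6}}{\beta^n}=-\frac{36}{(n+2)\,n\,(n-2)(n-3)(n-4)(n-5)} .
\]
\end{lemma}
\begin{proof}
For a standard Gaussian vector $x$ and $i\ne j$,
\[
\E\,|g(u,x)|=\sqrt{2/\pi}\;|u|,\qquad \E\bigl[|g(u,x)|\,x_ix_j\bigr]=\sqrt{2/\pi}\;f_{ij}(u).
\]
The function $u\mapsto|g(u,x)|$ is the support function of the segment $[-x,x]$, and the mixed volume of $n$ such segments is a constant times $|\det(x^1,\dots,x^n)|$. Let $\widetilde\E$ denote expectation for the \emph{tilted} law of $(x^1,\dots,x^n)$, whose density with respect to $n$ independent standard Gaussian vectors is proportional to $|\det(x^1,\dots,x^n)|$. By multilinearity and continuity of mixed volumes,
\[
\frac{[f_{i_1j_1}]\cdots[f_{i_kj_k}]\,\beta^{n-k}}{\beta^n}=\widetilde\E\prod_{a=1}^kx^a_{i_a}x^a_{j_a}.
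\]
Put $\xi=x^1\wedge x^2\wedge x^3$ and $\zeta=x^4\wedge x^5\wedge x^6$. Expanding the determinants that define the $\eta_{IJ}$, and averaging over permutations within each triple of vectors, gives
\begin{equation}\label{eq:gaussian}
\frac{\eta_{IJ}\beta^{n-3}}{\beta^n}=\frac16\,\widetilde\E[\xi_I\xi_J],\qquad
\frac{\eta_{IJ}\eta_{I'J'}\beta^{n-6}}{\beta^n}=\frac1{36}\,\widetilde\E[\xi_I\xi_J\zeta_{I'}\zeta_{J'}].
\end{equation}
The tilted law is invariant under coordinate reflections. So the first expectation vanishes, and the second vanishes unless $I\cup J=I'\cup J'$, which forces $(I,J)=(I',J')$.

For the remaining case, condition on $x^1,x^2,x^3$. Let $U$ be their span, let $\Theta$ be the projection onto $U$, and put $m=n-3$. For $a\ge4$, write $x^a=z^a+y^a$ with $z^a\in U$ and $y^a\in U^\perp$. Since
\[
|\det(x^1,\dots,x^n)|=|\xi|\,|y^4\wedge\dots\wedge y^n|,
\]
the $z^a$ remain independent standard Gaussian vectors in $U$, independent of the $y^a$. The squared Gram--Schmidt lengths of the $y^a$, taken in any order, are independent chi-squared variables. They have $m,m-1,\dots$ degrees of freedom before tilting, and tilting raises each of these numbers by one. Thus tilting multiplies the expected squared norm of the exterior product of any $k$ of the $y^a$ by $(m+1)/(m+1-k)$.

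Expand $\zeta$ into eight terms according to $x^a=z^a+y^a$. Different terms are uncorrelated, because the $z^a$ are independent and centered. A term with $k$ factors $y^a$ lies in $\bigwedge^{3-k}U\otimes\bigwedge^kU^\perp$. By invariance under $O(U)\times O(U^\perp)$, its second moment is a multiple of the projection $\Theta_k$ onto this subspace. Before tilting, the second moment of $\zeta$ is $6$ times the identity. Therefore
\[
\widetilde\E[\zeta\otimes\zeta\mid x^1,x^2,x^3]=6\sum_{k=0}^3\frac{m+1}{m+1-k}\,\Theta_k .
\]
We have $\sum_kt^k\Theta_k=\bigwedge^3\bigl(t\,\mathrm{Id}+(1-t)\Theta\bigr)$. Since $I\cap J=\varnothing$, the $(I,J)$ entry of this operator is $(1-t)^3\det\Theta_{IJ}$. Hence
\begin{equation}\label{eq:conditional}
\widetilde\E[\zeta_I\zeta_J\mid x^1,x^2,x^3]=6\det\Theta_{IJ}\sum_{k=0}^3(-1)^k\binom3k\frac{m+1}{m+1-k}=-\frac{36\det\Theta_{IJ}}{m(m-1)(m-2)} .
\end{equation}

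Finally, $\xi_I\xi_J=|\xi|^2\det\Theta_{IJ}$. Under both laws, $U$ is uniformly distributed and independent of $|\xi|$. The Gram--Schmidt description gives
\[
\widetilde\E|\xi|^2=(n+1)n(n-1),\qquad \E|\xi|^4=n(n+2)\cdot(n-1)(n+1)\cdot(n-2)n .
\]
Before tilting, $\xi_I$ and $\xi_J$ are independent with variance $6$, so $\E[(\det\Theta_{IJ})^2]=36/\E|\xi|^4$. By \eqref{eq:gaussian} and \eqref{eq:conditional},
\[
\frac{\eta_{IJ}^2\beta^{n-6}}{\beta^n}=-\frac{\widetilde\E|\xi|^2}{m(m-1)(m-2)}\cdot\frac{36}{\E|\xi|^4},
\]
which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}(1)]
Let $c=1/(2C_0)$, with $C_0$ as in Lemma~\ref{lem:size}. Define
\[
\varphi=\beta^3+c\,n^{-1/2}\,\eta,\qquad \psi=\beta^{n-3}+c\,n^{3/2}\,\eta\,\beta^{n-6}.
\]
These are even smooth valuations of degrees $n-3$ and $3$. At a unit vector $u$, the symbol of $\beta^p$ has value $p!$ on every $p$-dimensional subspace of $u^\perp$. By Lemma~\ref{lem:size}, the corresponding values for $\varphi$ and $\psi$ are at least
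\[
6-\tfrac12\qquad\text{and}\qquad (n-5)!\,\bigl((n-3)(n-4)-\tfrac12n^2\bigr).
\]
Both are nonnegative for $n\ge12$. By Proposition~\ref{prop:criterion}, $\varphi$ and $\psi$ are monotone.

There are $(1+o(1))\,n^6/48^2$ pairs $(I,J)$. Lemma~\ref{lem:numbers} therefore gives $\eta\beta^{n-3}=0$ and $\eta^2\beta^{n-6}/\beta^n=-\frac1{64}+o(1)$. Consequently,
\[
\frac{\varphi*\psi}{\beta^n}=1-\Bigl(\frac{c^2}{64}+o(1)\Bigr)n ,
\]
which is negative for all large $n$. After multiplying $\varphi$ by a positive constant, we have $\varphi*\psi=-\chi$. Since $\psi$ is even, Lemma~\ref{lem:top} gives $\varphi\cdot\psi=-\vol$.
\end{proof}

\end{document}
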